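\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\hcX{\widehat{\mathcal{X}}}
\def\wh#1{\widehat{#1}}
\def\eps{\epsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The Optimal Redundancy of Joint Universal Lossy Coding\\
and Identification of Stationary Ergodic Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raginsky showed that a $k$-parameter family of stationary sources can be compressed and identified at the same time, with Lagrangian redundancy and identification error both of order $\sqrt{V_n\log n/n}$ at block length $n$. Here $V_n$ is a Vapnik--Chervonenkis dimension, the sources are mixing and smoothly parametrized, and the distortion is a bounded metric. We keep only the smoothness assumption. For ergodic sources, any distortion measure and any prescribed radii $\eps_n\le1$, we construct codes whose decoder identifies the $n$-dimensional marginal within variational distance $\eps_n$ and whose redundancy at Lagrange multiplier $\lambda$ is at most $(\lambda k/2n)\log(n/\eps_n^2)+O(1/n)$. A converse shows that for identifiable families this is optimal up to the $O(1/n)$ term. Both bounds apply to Gaussian memoryless, Gaussian autoregressive and hidden Markov sources.
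\end{abstract}

\section{Introduction}
\label{sec:intro}

A code that works well for every source in a class can be asked to do one thing more, namely to tell the receiver which source is active. In lossless coding the extra task is essentially free. Rissanen \cite{Ris84} showed that a two-part code for a regular $k$-parameter family spends about $(k/2)\log n$ bits per $n$-block on naming a model, and that universality costs this much in any case.

The lossy version of the problem was introduced by Raginsky, first for fixed-rate coding of memoryless sources \cite{Rag08} and then for variable-rate coding of mixing sources \cite{Rag07,Rag09}. In the second setting he proved that the Lagrangian redundancy and the error in identifying the $n$-dimensional marginal can both be made $O(\sqrt{V_n\log n/n})$, where $V_n$ is the Vapnik--Chervonenkis (VC) dimension of a class of sets defined by the source densities. Silva and Derpich \cite{SilDer18} carried the fixed-rate memoryless theory over to totally bounded classes of densities, with comparable rates in the parametric case. For sources with memory we know of no improvement on \cite{Rag07,Rag09}. Nor do we know of a lower bound for the joint problem, which was asked for in \cite{Rag08}.

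Faster rates are known when identification is not required. Chou, Effros and Gray \cite{CEG96} obtain the Lagrangian redundancy $\lambda(k/2)\log n/n$ to first order, assuming that the loss from using a mismatched quantizer is locally quadratic in the parameter. That assumption concerns the optimal quantizers, which are seldom known. For memoryless sources on $J$ letters coded at a fixed distortion level, one code comes within $(J-1)\log n/n+O(1/n)$ of the best $n$-block code for every source \cite{SilPia21,MahWag22}. Our benchmark is also the best $n$-block code. The gap between that code and the Shannon limit is a separate question, for which see \cite{MahWag22,Fan26}.

In this paper we determine the redundancy of the variable-rate joint problem. Compression together with identification within variational distance $\eps_n$ costs
\begin{equation}
\frac k2\log n+k\log\frac1{\eps_n}+O(1)
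\label{eq:price}
\end{equation}
bits per block. The upper bound uses only the smoothness condition of \cite{Rag07}: it needs no VC condition and no mixing, and it holds for every distortion measure. The lower bound holds for identifiable families, again for every distortion measure. Under the mixing assumption of \cite{Rag07}, and with less encoder memory than is used there, we reach the identification radius $O(\sqrt{\log n/n})$ with per-letter redundancy at most $\lambda k\log n/n$. Thus the price of the joint task is set by the number of parameters, and the VC dimension plays no part in it. Without identification, our method gives the rate of \cite{CEG96} with no hypothesis on the quantizers, and it halves the coefficient $J-1$ above.

The main new ingredient is a way around the usual mismatch estimate. That estimate charges an amount of order $\eps$ per letter for a variational error $\eps$, which is why the two rates in \cite{Rag07} coincide. We show instead that one code serves a whole ball of parameters of radius of order $1/\sqrt n$ and loses at most $3k+8$ bits \emph{per block}.

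\section{Preliminaries}
\label{sec:prelims}

The source $\{X_i\}_{i\in\Z}$ takes values in a Polish space $\cX$ and is reproduced in a Polish space $\hcX$. Its law belongs to a family $\{P_\theta:\theta\in\Lambda\}$ of stationary ergodic process distributions, with $\Lambda\subseteq\R^k$ open and nonempty. We write $P^n_\theta$ for the law of $X_1^n=(X_1,\dots,X_n)$. The variational distance is $d(P,Q)=2\sup_A|P(A)-Q(A)|$, and $d_n(\theta,\theta')=d(P^n_\theta,P^n_{\theta'})$. Logarithms are binary. Asymptotic notation refers to $n\to\infty$ with $\theta$ fixed, unless stated otherwise.

An \emph{$(n,m)$-block code} $C$ has a countable prefix-free set $\cS$ of binary strings, a measurable encoder $f:\cX^n\times\cX^m\to\cS$ and a decoder $\varphi:\cS\to\hcX^n$. The message is $S=f(X_1^n,X^0_{-m+1})$, and $\ell(S)$ is its length. So the encoder sees $m$ past letters, while the decoder sees only $S$. A \emph{joint code} has in addition a map $\psi:\cS\to\Lambda$, which gives the decoder the estimate $\wh\theta=\psi(S)$.

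The per-letter distortion of a block is an arbitrary measurable function $\rho_n:\cX^n\times\hcX^n\to[0,\infty]$. It need not be bounded, additive or a metric. Fix $\lambda>0$. As in \cite{CEG96,Rag07}, the Lagrangian of a code and its optimal value are
\[
L_\theta(C,\lambda)=\E_\theta\,\rho_n(X_1^n,\varphi(S))+\frac\lambda n\,\E_\theta\,\ell(S),
\qquad
\wh L^n_\theta(\lambda)=\inf_m\inf_{C}L_\theta(C,\lambda),
\]
the inner infimum being over $(n,m)$-block codes. We assume $\wh L^n_\theta(\lambda)<\infty$, since redundancy has no meaning otherwise. Our two figures of merit are the redundancy in bits per block and the probability of misidentification:
\[
\Delta_\theta(C)=\frac n\lambda\big(L_\theta(C,\lambda)-\wh L^n_\theta(\lambda)\big),
\qquad
e_\theta(C,\eps)=P_\theta\big(d_n(\theta,\wh\theta)>\eps\big).
\]

It is convenient to allow noninteger lengths. Put $c(x,y)=n\rho_n(x,y)/\lambda$, and call $c(x,\varphi(s))+\ell(s)$ the \emph{cost} of the message $s$ for the block $x$. A \emph{book} $B$ is a nonempty countable list of pairs $(y_i,w_i)$ with $y_i\in\hcX^n$, $w_i>0$ and $\sum_iw_i\le1$. Writing $\nu g$ for $\int g\,d\nu$, define
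\[
g_B(x)=\min_i\Big\{c(x,y_i)+\log\frac1{w_i}\Big\}\ge0,
\qquad
F(P)=\inf_BPg_B.
\]
The minimum exists because only finitely many weights exceed any positive number. A code gives the book $\{(\varphi(s),2^{-\ell(s)})\}_{s\in\cS}$. Conversely, by Kraft's inequality a book gives a zero-memory code with lengths $\lfloor\log(1/w_i)\rfloor+1$ and cost at most $g_B+1$. Hence
\begin{equation}
F(P^n_\theta)\le\frac n\lambda\wh L^n_\theta(\lambda)\le F(P^n_\theta)+1.
\label{eq:round}
\end{equation}
Given books $B_t$ and numbers $a_t>0$ with $\sum_ta_t\le1$, we \emph{merge} the books by multiplying the weights of $B_t$ by $a_t$ and joining the lists. The merged book $B$ satisfies
\begin{equation}
g_B\le g_{B_t}+\log(1/a_t)\quad\text{for every }t.
\label{eq:merge}
\end{equation}

A \emph{$\delta$-net} of a bounded set $U\subset\R^k$ will mean a maximal subset of $U$ whose points are at mutual distance at least $\delta$. Every point of $U$ is within $\delta$ of the net. If $U$ lies in a ball of radius $R$, a comparison of volumes shows that the net has at most $(1+2R/\delta)^k$ points.

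\section{The results}
\label{sec:results}

Our upper bound rests on one assumption, which is Condition~2 of \cite{Rag07}.

\smallskip
\noindent\emph{Condition S (smoothness).} Each $\theta\in\Lambda$ has constants $c_\theta,\delta_\theta>0$ such that $d_n(\theta,\theta')\le c_\theta\sqrt n\,\|\theta-\theta'\|$ for all $n$ whenever $\|\theta-\theta'\|<\delta_\theta$.
\smallskip

The next assumption is Condition~1 of \cite{Rag07}. We use it only to bound the memory length. Let $\beta_\theta(l)$ be the variational distance, under $P_\theta$, between the law of the pair $(X^0_{-\infty},X_l^\infty)$ and the product of its two marginals.

\smallskip
\noindent\emph{Condition M (mixing).} For some $r>0$ and all $\theta\in\Lambda$, $\beta_\theta(l)=O(l^{-r})$ as $l\to\infty$.
\smallskip

Given a sequence of radii $\eps_n\in(0,1]$, we write throughout
\[
T_n=n/\eps_n^2,
\]
so that (\ref{eq:price}) equals $(k/2)\log T_n+O(1)$.

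\begin{theorem}\label{thm:main}
Suppose Condition S holds. For every $\lambda>0$ and every sequence $\eps_n\in(0,1]$ there are joint $(n,m_n)$-block codes $C_n^*$ such that, for all $\theta\in\Lambda$,
\begin{gather}
L_\theta(C_n^*,\lambda)-\wh L^n_\theta(\lambda)\le\frac\lambda n\Big(\frac k2\log T_n+O(1)\Big),
\label{eq:red}\\
\sum_n e_\theta(C_n^*,\eps_n)\log T_n<\infty.
\label{eq:id}
\end{gather}
In particular, $P_\theta$-almost surely the decoder's estimate satisfies $d_n(\theta,\wh\theta)\le\eps_n$ for all large $n$. Neither $m_n$ nor the $O(1)$ term depends on $\lambda$ or on the distortion measure. If Condition M also holds, then for every $\eta>0$ the codes can be chosen with
\begin{equation}
m_n\le c_0k\Big(T_n+(n+\eps_n^{-2})^{(1+\eta)/r}\Big)\log T_n,
\label{eq:mem}
\end{equation}
where $c_0$ is an absolute constant.
\end{theorem}

To compare this with \cite{Rag07,Rag09}, take $\eps_n=\sqrt{2c_0k\log n/n}$ for large $n$. Then $T_n=n^2/(2c_0k\log n)$, and we obtain the following.

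\begin{corollary}\label{cor:compare}
Under Conditions S and M, for every $\lambda,\eta>0$ there are joint codes with memory $m_n\le n^2+O(n^{(1+\eta)/r}\log n)$ such that, for all $\theta\in\Lambda$, we have $d_n(\theta,\wh\theta)=O(\sqrt{\log n/n})$ almost surely and
\[
L_\theta(C_n^*,\lambda)-\wh L^n_\theta(\lambda)\le\frac\lambda n\Big(k\log n-\frac k2\log\log n+O(1)\Big).
\]
\end{corollary}

The main theorem of \cite{Rag07,Rag09} uses memory $n(n+\lceil n^{(2+\eta)/r}\rceil)$ and bounds both quantities by $O(\sqrt{V_n\log n/n})$. It also requires $V_n=o(n/\log n)$ and a bounded metric distortion.

A converse needs the $k$ parameters to affect the source. The following condition is the reverse of Condition S.

\smallskip
\noindent\emph{Condition I (identifiability on a closed ball $K\subset\Lambda$ of positive radius).} There is a $b\in(0,1]$ such that, for all large $n$,
\[
d_n(\theta,\theta')\ge b\min\{1,\sqrt n\,\|\theta-\theta'\|\}\qquad\text{for all }\theta,\theta'\in K.
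\]

\begin{theorem}\label{thm:converse}
Suppose Condition I holds on $K$, and let $0<\eps_n\le b/3$. Let $C_n$ be any joint $(n,m_n)$-block codes with $e_\theta(C_n,\eps_n)\to0$ for every $\theta\in K$.
\begin{enumerate}
\item[(a)] For Lebesgue-almost every $\theta\in K$, $\ \limsup_n\Delta_\theta(C_n)/\log T_n\ge k/2$.
\item[(b)] If $e_\theta(C_n,\eps_n)=O(1/\log T_n)$ for every $\theta\in K$, then for almost every $\theta\in K$
\[
\limsup_{n\to\infty}\Big(\Delta_\theta(C_n)-\frac k2\log T_n\Big)>-\infty.
\]
\item[(c)] If Condition S holds, then $\liminf_n(m_n+n)/T_n>0$.
\end{enumerate}
\end{theorem}

Codes satisfying (\ref{eq:id}) meet the hypothesis of (b). So the $O(1)$ term in (\ref{eq:red}) cannot be replaced by one tending to $-\infty$, except on a null subset of $K$. By (c), the total number $m_n+n$ of letters observed under (\ref{eq:mem}) is optimal within a factor $O(\log T_n)$ whenever the term $T_n$ dominates there. This is so when $r>1$ and $\eta\le r-1$.

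If identification is dropped, no memory is needed and the bound holds at every block length.

\begin{theorem}\label{thm:zero}
Fix $n$, and let $U$ be any subset of a ball of radius $R$ in $\R^k$. Suppose that the sources $\{P_\theta:\theta\in U\}$ satisfy $d_n(\theta,\theta')\le a\sqrt n\,\|\theta-\theta'\|$ on $U$, where $a>0$. Then some $(n,0)$-block code $C$ has
\[
\sup_{\theta\in U}\Delta_\theta(C)\le k\log(1+2aR\sqrt n)+3k+9.
\]
\end{theorem}

Like the theorem of \cite{Rag07}, Theorems~\ref{thm:main} and~\ref{thm:zero} are existence results and make no claim about computational complexity.

\section{The proofs of Theorems~\ref{thm:main} and~\ref{thm:zero}}
\label{sec:proof}

\noindent\emph{The main idea.} A book that is optimal for $P$ must be nearly optimal on each part $\nu\le P$ of that distribution. Otherwise we could improve it by merging in, with a small weight, a book that does better on $\nu$. Now approximate the true source by points of finer and finer nets. Its distribution splits into parts, the $t$th of which is also a part of the $t$th approximation. That part has mass $O(2^{-t})$, and naming the $t$th approximation takes $O(kt)$ bits. So a merger of the optimal books of all the net points loses only $O(k)$ bits.

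This gives one code for each small ball of parameters, and the name of the ball can double as the decoder's estimate. The encoder uses the past only to decide which balls are acceptable as estimates. It selects the code by looking at the current block.

\smallskip
\noindent\emph{Step 1: an optimal book is good on every part of its source.} The following lemma is a variant of the competitive optimality arguments that Kontoyiannis and Zhang \cite{Kon00,KonZha02} use for codes with a fixed distortion level, which in turn extend Barron's lemma for lossless codes. Let $h$ denote the binary entropy function.

\begin{lemma}\label{lem:part}
Let $P$ be a probability measure on $\cX^n$ and $B$ a book with $Pg_B\le F(P)+\gamma<\infty$. Let $\nu\le P$ be a nonnegative measure of total mass $s$. Then every book $B'$ satisfies
\[
\nu g_B\le\nu g_{B'}+h(s)+\gamma.
\]
\end{lemma}

\begin{IEEEproof}
The cases $s=0$ and $s=1$ are immediate. Otherwise merge $B$ and $B'$ with weights $1-s$ and $s$. Apply (\ref{eq:merge}) with $B$ under the measure $P-\nu$ and with $B'$ under $\nu$. This gives
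\[
F(P)\le(P-\nu)g_B+\nu g_{B'}+h(s).
\]
By hypothesis $(P-\nu)g_B+\nu g_B\le F(P)+\gamma$. Combine the two inequalities and cancel the finite number $(P-\nu)g_B$.
\end{IEEEproof}

\smallskip
\noindent\emph{Step 2: one code for a small ball.} We apply Lemma~\ref{lem:part} along a chain of nets, in the manner of the chaining method for empirical processes.

\begin{lemma}\label{lem:local}
Let $U$ be a nonempty subset of a ball of radius $R>0$ in $\R^k$, and suppose that $d_n(\theta,\theta')\le\|\theta-\theta'\|/R$ on $U$. Then there is an $(n,0)$-block code $C$ with $\Delta_\theta(C)\le3k+8$ for all $\theta\in U$.
\end{lemma}

\begin{IEEEproof}
For $t=0,1,\dots$ let $U_t$ be a $2^{-t}R$-net of $U$, so that $|U_t|\le2^{k(t+2)}$. For $u\in U_t$ choose a book $B_{t,u}$ with $P^n_ug_{B_{t,u}}\le F(P^n_u)+2^{-t-1}$. Merge all these books into a book $B$, giving $B_{t,u}$ the weight $2^{-(t+1)-k(t+2)}$. The weights sum to at most $1$, and (\ref{eq:merge}) gives
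\begin{equation}
g_B\le g_{B_{t,u}}+(k+1)t+2k+1.
\label{eq:level}
\end{equation}

Fix $\theta\in U$ and choose $u_t\in U_t$ within $2^{-t}R$ of $\theta$. Then $d_n(\theta,u_t)\le2^{-t}$. Let $p$ and $p_t$ be densities of $P^n_\theta$ and $P^n_{u_t}$ with respect to a measure $\mu$ dominating this countable family. Put
\[
v_{-1}=0,\qquad v_t=\min\big\{p,\max_{i\le t}p_i\big\},
\]
and let $\nu_t$ be the measure with density $v_t-v_{t-1}\ge0$. Wherever $v_t>v_{t-1}$, the maximum is attained at $i=t$, so that $v_t\le p_t$. Hence $\nu_t\le P^n_{u_t}$. Moreover,
\[
0\le\int(p-v_t)\,d\mu\le\int(p-p_t)_+\,d\mu\le2^{-t-1}.
\]
It follows that $\sum_t\nu_t=P^n_\theta$, and that the masses $s_t$ of the $\nu_t$ satisfy $\sum_{i>t}s_i\le2^{-t-1}$. Summing over $t$, we get
\begin{equation}
\sum_ts_t=1,\qquad\sum_tts_t\le1.
\label{eq:masses}
\end{equation}
Gibbs' inequality against the distribution $(2^{-t-1})_{t\ge0}$ gives $\sum_ts_t\log(1/s_t)\le\sum_t(t+1)s_t\le2$. Since $(1-s)\log\frac1{1-s}\le s\log e$, we conclude that $\sum_th(s_t)\le2+\log e<4$.

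Let $B'$ be any book. By (\ref{eq:level}), (\ref{eq:masses}) and Lemma~\ref{lem:part} applied to each $P^n_{u_t}$,
\begin{align*}
P^n_\theta g_B=\sum_t\nu_tg_B
&\le\sum_t\nu_tg_{B_{t,u_t}}+3k+2\\
&\le\sum_t\big(\nu_tg_{B'}+h(s_t)+2^{-t-1}\big)+3k+2
\ \le\ P^n_\theta g_{B'}+3k+7.
\end{align*}
Thus $P^n_\theta g_B\le F(P^n_\theta)+3k+7$. The book $B$ does not depend on $\theta$. Turning it into a code costs at most one more bit, and the first inequality in (\ref{eq:round}) completes the proof.
\end{IEEEproof}

Theorem~\ref{thm:zero} follows at once. Take a $\delta$-net of $U$ with $\delta=1/(a\sqrt n)$. It has at most $(1+2aR\sqrt n)^k$ points. Apply Lemma~\ref{lem:local} to the part of $U$ within $\delta$ of each net point. The encoder picks whichever of these codes has the least cost on the current block, and sends its index in fixed length followed by its codeword.

We now turn to Theorem~\ref{thm:main}.

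\smallskip
\noindent\emph{Step 3: covering the parameter space.} The constants in Condition S need not be locally bounded, so we sort the parameters by their size. Let $\Lambda_j$ be the set of $\theta\in\Lambda$ such that $\|\theta\|\le j$, the distance from $\theta$ to $\R^k\setminus\Lambda$ is at least $1/j$, and
\begin{equation}
d_n(\theta,\theta')\le j\sqrt n\,\|\theta-\theta'\|\quad\text{for all $n$ and all }\theta'\in\Lambda.
\label{eq:stratum}
\end{equation}
Since $d_n\le2$, inequality (\ref{eq:stratum}) holds once $j\ge\max\{c_\theta,2/\delta_\theta\}$. So the sets $\Lambda_j$ increase to $\Lambda$. Condition S makes each map $\theta\mapsto P^n_\theta$ continuous in variational distance, so each $\Lambda_j$ is compact.

We may assume $n\ge225$ and $\Lambda_n\ne\emptyset$, using arbitrary zero-memory codes for the finitely many other $n$. Put $\tau=\eps_n/7$. For $j\le n$ let $\cN_j$ be a $\tau/(j\sqrt n)$-net of $\Lambda_j$. Then
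\[
|\cN_j|\le\big(1+14j^2\sqrt{T_n}\big)^k\le\big(15j^2\sqrt{T_n}\big)^k.
\]
A \emph{label} is a pair $\alpha=(j,u)$ with $j\le n$ and $u\in\cN_j$, and $u$ is its \emph{center}. Since $225\le n\le T_n$, there are at most $T_n^{3k+1}$ labels. Fix an ordering of them. As $\sum_j1/(j(j+1))=1$, the labels have a prefix code $\sigma$ with
\begin{equation}
\ell(\sigma(j,u))=\big\lceil\log\big(j(j+1)|\cN_j|\big)\big\rceil\le\frac k2\log T_n+\kappa_j,
\label{eq:label}
\end{equation}
where $\kappa_j=k\log(15j^2)+\log(j(j+1))+1$. The longest of these strings has length $\ell_{\max}=O(\log T_n)$.

For $\alpha=(j,u)$ let $U_\alpha$ be the set of points of $\Lambda_j$ within $R=\tau/(j\sqrt n)$ of $u$. By (\ref{eq:stratum}) and $\tau\le1$, Lemma~\ref{lem:local} applies to $U_\alpha$. Let $C_\alpha=(f_\alpha,\varphi_\alpha)$ be the code it provides.

\smallskip
\noindent\emph{Step 4: estimation from the past.} Following Yatracos \cite{Yat85}, choose for each pair of centers $u,v$ a set $A_{u,v}\subseteq\cX^n$ with
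\[
d_n(u,v)=2\big|P^n_u(A_{u,v})-P^n_v(A_{u,v})\big|.
\]
These sets form a class $\cA_n$ with $|\cA_n|\le T_n^{6k+2}$. Because it is finite, no VC condition is needed; this feature of skeleton estimates is also used in \cite{SilDer18}. We shall construct estimates $\wh P(A)$, $A\in\cA_n$, from $X^0_{-m_n+1}$ such that the events
\[
G_n(\theta)=\Big\{\max_{A\in\cA_n}\big|\wh P(A)-P^n_\theta(A)\big|\le\tau\Big\}
\]
satisfy
\begin{equation}
\sum_nP_\theta\big(G_n(\theta)^c\big)\log T_n<\infty\quad\text{for every }\theta\in\Lambda.
\label{eq:good}
\end{equation}
A segment of $M+n-1$ consecutive letters contains $M$ overlapping windows of length $n$. Let $\bar P_M(A)$ be the fraction of these windows that lie in $A$.

\emph{(i) Without mixing.} Fix $n$ and $A$, and put $a_M(\theta)=\E_\theta|\bar P_M(A)-P^n_\theta(A)|$. This function is continuous in $\theta$ by Condition S. It tends to $0$ pointwise as $M\to\infty$ by the ergodic theorem. Also $a_{2M}\le a_M$, by stationarity and the triangle inequality. Dini's theorem therefore shows that $a_{2^i}\to0$ uniformly on the compact set $\Lambda_n$. By Markov's inequality and a union bound over $\cA_n$, there is an $M$ for which $\wh P=\bar P_M$ gives $P_\theta(G_n(\theta)^c)\le T_n^{-2}$ for all $\theta\in\Lambda_n$. Take $m_n=M+n-1$. Every $\theta$ lies in $\Lambda_n$ for large $n$, and $T_n\ge n$, so (\ref{eq:good}) holds.

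\emph{(ii) Under Condition M.} We combine the median-of-means estimate \cite{NemYud83} with the blocking method \cite{Yu94} used in \cite{Rag07}. Put
\[
N_n=n+\eps_n^{-2},\qquad M=\big\lceil784\,T_n+N_n^{(1+\eta)/r}\big\rceil,
\]
and let $q$ be the least odd integer with $q\ge(6k+4)\log T_n$. Set $m_n=3qM$. Since $q\le11k\log T_n$, the bound (\ref{eq:mem}) holds with $c_0=33\cdot785$. The memory contains $q$ segments of length $M+n-1\le2M$ separated by gaps of length $M$. Let $\wh P(A)$ be the median of the $q$ values of $\bar P_M(A)$ computed from these segments.

Consider the indicators of $A$ for two windows at lag $s$. Their covariance is at most $1/4$ if $s<n$, and at most $\beta_\theta(s-n+1)$ if $s\ge n$. Hence, for every $A$,
\[
\operatorname{Var}_\theta\bar P_M(A)\le\frac n{2M}+\frac2M\sum_{l=1}^M\beta_\theta(l).
\]
The first term is at most $\tau^2/32$, because $M\ge16n/\tau^2$. If $r>1$, the second is $O(1/M)=O(\tau^2/n)$. If $r\le1$, it is $O(M^{-r}\log M)=O(N_n^{-1-\eta/2})$. In both cases it is $o(\tau^2)$. So for large $n$, Chebyshev's inequality shows that each segment errs on a given $A$ by more than $\tau$ with probability at most $1/16$.

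The median errs by more than $\tau$ only if at least half of the segments do. For independent segments this would have probability at most $2^q16^{-q/2}=2^{-q}$. Splitting off one segment at a time shows that the joint law of the segments is within variational distance $(q-1)\beta_\theta(M)$ of the product of their laws. Taking the union bound over $\cA_n$ under the product law, we get
\[
P_\theta\big(G_n(\theta)^c\big)\le|\cA_n|2^{-q}+q\beta_\theta(M)\le T_n^{-2}+O\big(N_n^{-1-\eta}\log T_n\big).
\]
Since $n\le T_n\le N_n^2$ and $N_n\ge n$, this proves (\ref{eq:good}).

\smallskip
\noindent\emph{Step 5: the encoder and the decoder.} Call a label with center $u$ \emph{plausible} if
\[
\max_{A\in\cA_n}\big|\wh P(A)-P^n_u(A)\big|\le3\tau/2.
\]
Let $\alpha'$ be the first plausible label, or the first label if none is plausible. For each label $\alpha$ the encoder forms the candidate message
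\[
\begin{cases}
0\,\sigma(\alpha)\,f_\alpha(X_1^n)&\text{if $\alpha$ is plausible},\\
1\,\sigma(\alpha')\,\sigma(\alpha)\,f_\alpha(X_1^n)&\text{otherwise}.
\end{cases}
\]
All strings of these two forms together make up a prefix-free set. The decoder reproduces the block by applying $\varphi_\alpha$ to the last field, and it takes $\wh\theta$ to be the center of the first label in the message. The encoder sends the candidate of least cost, breaking ties by the order of the labels. This defines $C_n^*$. The second form of message ensures that an atypical past costs only one extra label, even if the distortion is unbounded.

\smallskip
\noindent\emph{Step 6: identification and redundancy.} Fix $\theta$, choose $j$ with $\theta\in\Lambda_j$, and let $n\ge j$. There is a nonrandom label $\alpha_*=(j,u_*)$ with $\theta\in U_{\alpha_*}$, and $d_n(\theta,u_*)\le\tau$ by (\ref{eq:stratum}).

Suppose $G_n(\theta)$ occurs. Then $\alpha_*$ is plausible, since $|P^n_\theta(A)-P^n_{u_*}(A)|\le\tau/2$ for all $A$. The first label in every candidate message is therefore plausible. If $u$ is the center of a plausible label, then $P^n_u(A_{u,u_*})$ and $P^n_{u_*}(A_{u,u_*})$ are both within $3\tau/2$ of $\wh P(A_{u,u_*})$, so $d_n(u,u_*)\le6\tau$. Consequently $d_n(\theta,\wh\theta)\le7\tau=\eps_n$. Thus (\ref{eq:id}) follows from (\ref{eq:good}), and the almost sure statement follows from the Borel--Cantelli lemma.

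For every realization, the message sent costs no more than the candidate for $\alpha_*$. Its cost is thus at most
\[
1+\ell(\sigma(\alpha_*))+\Big[c\big(X_1^n,\varphi_{\alpha_*}(f_{\alpha_*}(X_1^n))\big)+\ell\big(f_{\alpha_*}(X_1^n)\big)\Big]+\ell_{\max}\mathbf 1_{G_n(\theta)^c}.
\]
The bracket is the cost of the fixed code $C_{\alpha_*}$, so its expectation is at most $n\wh L^n_\theta(\lambda)/\lambda+3k+8$. No independence between the past and the current block is needed here. By (\ref{eq:label}),
\[
\Delta_\theta(C_n^*)\le\frac k2\log T_n+\kappa_j+3k+9+\ell_{\max}P_\theta\big(G_n(\theta)^c\big).
\]
The last term tends to $0$ by (\ref{eq:good}), which proves (\ref{eq:red}). The labels and the estimates $\wh P$ were defined without reference to $\lambda$ or $\rho_n$, so the same is true of $m_n$ and of the bound just obtained. This completes the proof of Theorem~\ref{thm:main}.

\section{The proof of Theorem~\ref{thm:converse}}
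\label{sec:converse}

The argument follows the pattern of the lossless converses \cite{Ris84,MerFed95}, but it is applied to the message instead of the source block. Whatever the message reveals about the parameter is paid for in redundancy, even if it is carried by the choice of the reproduction.

\smallskip
\noindent\emph{Step 1: a bound at each block length.} Let $n$ be large enough for Condition I, and put $\Gamma_n=(k/2)\log T_n$ and $\xi_n=3/(b\sqrt{T_n})$. Since $\eps_n\le b/3$, Condition I gives
\begin{equation}
\theta,\theta'\in K,\quad\|\theta-\theta'\|\ge\xi_n\quad\Longrightarrow\quad d_n(\theta,\theta')\ge3\eps_n.
\label{eq:sep}
\end{equation}
For $t\in\R$ and $0<\delta<1$ let
\[
E_n(t,\delta)=\{\theta\in K:\Delta_\theta(C_n)\le t,\ e_\theta(C_n,\eps_n)\le\delta\}.
\]
Write $\vol$ for outer Lebesgue measure and $\omega_k$ for the volume of the unit ball. We claim that
\begin{equation}
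\vol E_n(t,\delta)\le\omega_k(3/b)^k\,2^{(t+2)/(1-\delta)-\Gamma_n}.
\label{eq:volume}
\end{equation}

Assume the set is nonempty, and let $\theta_1,\dots,\theta_N$ be a $\xi_n$-net of it. Draw $\Theta$ uniformly from the net, run the source $P_\Theta$, and let $S$ be the message. Its expected length is finite, and $H(S)\le\E\,\ell(S)$ by the prefix condition. For each $i$, the pairs $(\varphi(s),P_{\theta_i}(S=s))$ of positive weight form a book. Hence
\[
F(P^n_{\theta_i})\le\E_{\theta_i}c(X_1^n,\varphi(S))+H(S\mid\Theta=\theta_i).
\]
By the second inequality in (\ref{eq:round}),
\[
t\ge\Delta_{\theta_i}(C_n)\ge\E_{\theta_i}\ell(S)-H(S\mid\Theta=\theta_i)-1.
\]
Averaging over $i$ gives $I(\Theta;S)\le t+1$. By (\ref{eq:sep}), at most one $\theta_i$ has $d_n(\theta_i,\psi(S))\le\eps_n$. So $\Theta$ can be recovered from $S$ with error probability at most $\delta$, and Fano's inequality gives $I(\Theta;S)\ge(1-\delta)\log N-1$. Thus $\log N\le(t+2)/(1-\delta)$. The set $E_n(t,\delta)$ is covered by $N$ balls of radius $\xi_n$, and (\ref{eq:volume}) follows.

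\smallskip
\noindent\emph{Step 2: parts (a) and (b).} By Fatou's lemma applied to measurable hulls, the set of points that lie in $E_n(t_n,\delta_n)$ for all large $n$ has outer measure at most $\liminf_n\vol E_n(t_n,\delta_n)$. Note also that $\Gamma_n\to\infty$.

For (a), fix a rational $\gamma\in(0,1)$ and $0<\delta<1-\gamma$. If $\limsup_n\Delta_\theta(C_n)/\Gamma_n<\gamma$, then $\theta\in E_n(\gamma\Gamma_n,\delta)$ for all large $n$. The measure of these sets tends to $0$ by (\ref{eq:volume}). Taking the union over $\gamma$ proves (a).

For (b), fix a positive integer $A$. Let $Z_A$ be the set of $\theta\in K$ such that $\Delta_\theta(C_n)-\Gamma_n\to-\infty$ and $e_\theta(C_n,\eps_n)\le A/\Gamma_n$ for all large $n$. For any $w>0$, each point of $Z_A$ lies in $E_n(\Gamma_n-w,A/\Gamma_n)$ for all large $n$. The corresponding exponent in (\ref{eq:volume}) tends to $A+2-w$. Letting $w\to\infty$ shows that $Z_A$ is null. Taking the union over $A$ proves (b).

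\smallskip
\noindent\emph{Step 3: part (c).} With $\Lambda_j$ as in Section~\ref{sec:proof}, choose $j$ so that $K'=K\cap\Lambda_j$ has positive measure. By Condition S the function
\[
e_\theta(C_n,\eps_n)=\sum_sP_\theta(S=s)\,\mathbf 1\{d_n(\theta,\psi(s))>\eps_n\}
\]
is Borel in $\theta$. It tends to $0$ pointwise, so the sets $K_n=\{\theta\in K':e_\theta(C_n,\eps_n)\le1/4\}$ satisfy $\vol(K'\setminus K_n)\to0$. Let $z_n$ be a vector of length $\xi_n$. Since $z_n\to0$, we have $\vol(K'\cap(K'-z_n))\to\vol K'$. So for large $n$ there is a $\theta$ with both $\theta$ and $\theta+z_n$ in $K_n$.

The event $\{d_n(\theta,\wh\theta)\le\eps_n\}$ depends on $m_n+n$ consecutive letters. Its probability is at least $3/4$ under $P_\theta$ and, by (\ref{eq:sep}), at most $1/4$ under $P_{\theta+z_n}$. Therefore
\[
1\le d_{m_n+n}(\theta,\theta+z_n)\le j\,\xi_n\sqrt{m_n+n},
\]
that is, $m_n+n\ge(b/3j)^2T_n$. This completes the proof of Theorem~\ref{thm:converse}.

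\section{Examples}
\label{sec:examples}

We first show that the upper and lower bounds meet for the three kinds of sources considered in \cite{Rag07}, and then give an application of Theorem~\ref{thm:zero}. The following test will be used for all three families. In it, $D$ is relative entropy in nats.

\begin{lemma}\label{lem:test}
Let $K\subset\Lambda$ be a closed ball. Consider the following statements, in which $A<\infty$ may depend on $K$ and $\theta,\theta'$ range over $K$.
\begin{enumerate}
\item[(i)] $D(P^n_\theta\|P^n_{\theta'})\le An\|\theta-\theta'\|^2$ for all $n$.
\item[(ii)] For all large $n$ there is a vector statistic $Z_n(X_1^n)$ with mean $z(\theta)$ such that $\|\theta-\theta'\|\le A\|z(\theta)-z(\theta')\|$ and $\E_\theta\|Z_n-z(\theta)\|^4\le A/n^2$.
\end{enumerate}
If (i) holds for every $K$, then Condition S holds. If (i) and (ii) hold for a given $K$, then Condition I holds on $K$.
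\end{lemma}

\begin{IEEEproof}
The first claim follows from Pinsker's inequality. For the second, take $\theta\ne\theta'$ and put $a=\sqrt n\,\|z(\theta')-z(\theta)\|$. Let $W$ be the component of $\sqrt n\,(Z_n-z(\theta))$ in the direction of $z(\theta')-z(\theta)$. Let $p,p'$ be densities of $P^n_\theta,P^n_{\theta'}$ with respect to their sum. Then
\[
\int W(p'-p)=a,\qquad\int W^4(p+p')\le9A+8a^4.
\]
The quantity $\chi=\int(p-p')^2/(p+p')$ is at most $2$. It also satisfies $\chi\le2\int(\sqrt p-\sqrt{p'})^2\le2D(P^n_\theta\|P^n_{\theta'})\le2A^3a^2$. Apply H\"older's inequality with exponents $2,4,4$ to
\[
|W|\,|p-p'|=|p-p'|^{1/2}\cdot\Big(\frac{(p-p')^2}{p+p'}\Big)^{1/4}\cdot|W|(p+p')^{1/4}.
\]
The result is
\[
a^4\le d_n(\theta,\theta')^2\,\min\{2,2A^3a^2\}\,(9A+8a^4).
\]
Treating $a\le1$ and $a>1$ separately, we get $d_n(\theta,\theta')\ge b'\min\{1,a\}$ with $b'>0$ depending only on $A$. Finally, $a\ge\sqrt n\,\|\theta-\theta'\|/A$.
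\end{IEEEproof}

To check (i) we use Taylor's theorem in the following form: a smooth nonnegative function on $\Lambda\times\Lambda$ that vanishes on the diagonal is $O(\|\theta-\theta'\|^2)$ on $K\times K$. In the next three examples all estimates are uniform on an arbitrary closed ball $K\subset\Lambda$.

\smallskip
\noindent\textbf{Gaussian memoryless sources.} Let the $X_i$ be independent and normal with mean $\mu$ and standard deviation $\sigma$, so that $\theta=(\mu,\sigma)\in\R\times(0,\infty)$. The relative entropy is $n$ times a smooth function of $(\theta,\theta')$, which gives (i). For (ii), let $Z_n$ be the average of the vectors $(X_i,X_i^2)$. Its mean $(\mu,\mu^2+\sigma^2)$ has a Lipschitz inverse on $K$, and the moment bound holds by independence. Condition M holds for every $r$. The optimal redundancy is therefore $\log(n/\eps_n^2)+O(1)$ bits per block, in the sense of Theorems~\ref{thm:main} and~\ref{thm:converse}. This covers squared error, which is outside the scope of \cite{Rag07}.

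\smallskip
\noindent\textbf{Autoregressive sources.} Let $X_t+\sum_{i=1}^p\theta_iX_{t-i}=Y_t$ with independent standard normal $Y_t$. Let $\Lambda$ be the set of $\theta\in\R^p$ for which $1+\sum_i\theta_i\zeta^i$ has no zero with $|\zeta|\le1$. These sources are geometrically $\beta$-mixing \cite{Mok88}. The covariance matrix $R_\theta$ of $X_1^p$ is positive definite and smooth in $\theta$. For $n\ge p$ the chain rule gives
\[
D(P^n_\theta\|P^n_{\theta'})=D(P^p_\theta\|P^p_{\theta'})+\frac{n-p}2(\theta-\theta')^{\mathsf T}R_\theta(\theta-\theta'),
\]
and for $n<p$ the first term is an upper bound. This proves (i).

Let $Z_n$ have the components $(n-p)^{-1}\sum_{t=1}^{n-p}X_tX_{t+l}$, $0\le l\le p$, whose means are the autocovariances $z_l$. The entries of $R_\theta$ are among the $z_l$, and $R_\theta^{-1}$ is bounded on $K$. So the Yule--Walker equations $R_\theta\theta=-(z_1,\dots,z_p)^{\mathsf T}$ make $\theta$ a Lipschitz function of $z$. Each component of $Z_n$ is a Gaussian quadratic form whose matrix has squared Frobenius norm $O(1/n)$. The spectral densities are uniformly bounded, so its variance is $O(1/n)$. The fourth central moment of such a form is at most $15$ times its squared variance. This proves (ii), and the optimal redundancy is $(p/2)\log(n/\eps_n^2)+O(1)$ bits per block.

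\smallskip
\noindent\textbf{Hidden Markov processes.} A stationary Markov chain on $M\ge2$ states, with positive transition probabilities $a_{il}$, is observed through a known memoryless channel with output laws $Q_1,\dots,Q_M$. The parameter consists of the $k=M(M-1)$ off-diagonal transition probabilities. The stationary law $\pi$ is positive and smooth in $\theta$. By data processing,
\[
D(P^n_\theta\|P^n_{\theta'})\le D(\pi\|\pi')+(n-1)\sum_i\pi_iD(a_{i\cdot}\|a'_{i\cdot}),
\]
which gives (i). On $K$ the $a_{il}$ are bounded away from zero. So the chain, and with it the observed process, has $\beta_\theta(l)=O(\gamma^l)$ for some $\gamma<1$. Theorem~\ref{thm:main} thus applies with no assumption on the channel.

For the converse, suppose that $Q_1,\dots,Q_M$ are linearly independent. Then the map $\phi\mapsto(Q_1\phi,\dots,Q_M\phi)$ from bounded measurable functions to $\R^M$ is onto, so there are bounded $\phi_i$ with $Q_l\phi_i=\mathbf 1\{i=l\}$. Let $Z_n$ have the components $(n-1)^{-1}\sum_{t<n}\phi_i(X_t)\phi_l(X_{t+1})$. Their means are $z_{il}=\pi_ia_{il}$, and $a_{il}=z_{il}/\sum_{l'}z_{il'}$ is a Lipschitz function of $z$ on $z(K)$. Let $W_t$ be the centered summands of one component. For $t_1\le t_2\le t_3\le t_4$, splitting off the first or the last factor gives
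\[
\E_\theta\,W_{t_1}W_{t_2}W_{t_3}W_{t_4}=O\big(\gamma^{\max\{t_2-t_1,\,t_4-t_3\}}\big).
\]
These terms sum to $O(n^2)$, which proves (ii). The optimal redundancy is $\frac12M(M-1)\log(n/\eps_n^2)+O(1)$ bits per block. For instance, the radius $\eps_n=n^{-1/2}$ is attained with per-letter redundancy $\lambda M(M-1)\log n/n+O(1/n)$, whereas \cite{Rag07} gives $O(\log n/\sqrt n)$ for both quantities.

\smallskip
\noindent\textbf{Finite alphabets at a fixed distortion level.} Let $|\cX|=J\ge2$. Fix a distortion level that can be met for every source word, and let $\rho_n$ be $0$ on the pairs that meet it and $\infty$ on the rest. Index all memoryless sources by the points $v$ of the probability simplex, through $\sqrt{p_i}=v_i/\|v\|$. The simplex lies in a $(J-1)$-dimensional ball of radius $1$, and $\|v\|\ge J^{-1/2}$ on it. The standard bounds on the Hellinger distance give
\[
d_n(v,v')\le2\sqrt n\,\big\|\sqrt p-\sqrt{p'}\big\|\le4\sqrt{Jn}\,\|v-v'\|.
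\]
So Theorem~\ref{thm:zero} applies with $k=J-1$. The resulting code has finite Lagrangian under the uniform source, so it meets the distortion level on every word. Its expected rate exceeds that of the best such code for the true source by at most
\[
\frac{J-1}2\,\frac{\log n}n+O\Big(\frac1n\Big),
\]
uniformly over all memoryless sources, with a constant that depends only on $J$. The coefficient is half of the one given in \cite{SilPia21,MahWag22}. It cannot be lowered in general, because lossless coding is a special case \cite{Ris84}.

\end{document}
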